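\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Le}{Lemma}[section]
\newtheorem{St}[Le]{Proposition}
\newtheorem{Th}[Le]{Theorem}
\newtheorem{Cor}[Le]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Le]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\osc}{osc}
\newcommand{\BG}{\mathcal{B}}
\newcommand{\BU}{\overline{\mathcal{B}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Partial Regularity and Dense Singularities\\ of Minimal Locally Concave Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the interior smoothness of minimal locally concave functions on arbitrary smooth bounded domains. In the plane, smooth boundary data give a function that is locally $C^{1,1}$ outside an explicit closed null set, and this set is optimal. In every dimension $d\ge3$ partial regularity fails: for a smooth algebraic domain and polynomial data, the gradient may jump across hypersurfaces that are dense in an open set. In $\R^3$ this happens in a domain diffeomorphic to a ball and persists under all small perturbations of the domain and the data.
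\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^d$ be a bounded domain with $C^\infty$ boundary, and let $f\in C(\partial\Omega)$. A function on $\clos\Omega$ is locally concave if it is concave along each segment contained in $\clos\Omega$. We study the smallest locally concave function $\BG$ such that $\BG\ge f$ on $\partial\Omega$. It solves the degenerate Monge--Amp\`ere equation $\det D^2\BG=0$ in $\Omega$. It may exceed $f$ on a part of $\partial\Omega$, called the free boundary. Functions of this kind are the Bellman functions of extremal problems on BMO and on the Muckenhoupt classes~\cite{ISVZ,SV,SZ,SZ2}.

The basic question is how smooth $\BG$ is when $f$ is smooth. In uniformly convex domains, Trudinger and Urbas~\cite{TU} proved interior $C^{1,1}$ regularity, and Caffarelli, Nirenberg, and Spruck~\cite{CNS} proved it up to the boundary; see also~\cite{DF}. Guan~\cite{Guan} extended the latter result to nonconvex domains, assuming that $f$ has a strictly locally concave $C^2$ extension. This assumption removes the free boundary. In the planar problems of~\cite{ISVZ,SV} the free boundary is present, and smoothness is read from an explicit construction. For general domains, Dobronravov~\cite{Do} showed that $\BG$ is affine on simplices with vertices on the boundary and that one-dimensional extremal sets reach the free boundary tangentially. He proposed these results as the basis of a regularity theory.

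Our main result is Theorem~\ref{main}. It says that in $\R^3$ there is an open set of pairs $(\Omega,f)$ for which the points of nondifferentiability of $\BG$ are dense in an open subset of $\Omega$. Thus neither analyticity nor genericity of the data guarantees that $\BG$ is $C^1$ on a dense open set. Corollary~\ref{alld} gives algebraic examples in all dimensions $d\ge3$.

We also show that both the third dimension and the free boundary are needed for this. Theorem~\ref{reg} gives $C^{1,1}$ regularity in every dimension outside a set $\Sigma$ that depends only on $\Omega$. In the plane, $\Sigma$ is a closed null set, and it is exactly the set of points where singularities can occur. Theorem~\ref{attained} says that if the boundary values are attained, then $\BG$ is $C^1$ outside a closed null set in every dimension.

Several tools have earlier sources. Lemmas~\ref{lower}, \ref{star}, and~\ref{tube} develop the arguments of~\cite[Lemma~2]{CNS} and of the structural and tangency theorems of~\cite{Do}. Equations~\eqref{ode} are a three-dimensional form of the equation for tangent domains in~\cite{ISVZ,SV}, written along the classical developable surfaces of a line congruence. Creases between reflex vertices are known for piecewise affine locally convex functions on polygons~\cite{AAKB}. Obtaining stable density from two overlapping expanding maps is the idea behind blenders~\cite{BD}.

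\subsection{Structure of the paper}
Part~\ref{p1} contains the general lemmas and the regularity theorems. Part~\ref{p2} is devoted to the main theorem. After stating it, we describe the coincidence sets in domains with convex parallel sections and construct the example. We then find its extremal segments, prove that corners propagate, and produce one corner. The last section completes the proof and treats higher dimensions.

\subsection{Description of the ideas of the proof of the main Theorem~\ref{main}}
The domain is a cylinder with six thin fins. Each fin covers about half of a cross-section, and five of them form a zigzag channel with skew edges.
\begin{enumerate}
\item No line passes four consecutive fins of the channel. This forces $\BG$ to be affine on certain segments tangent to two or three fins. These segments do not depend on $f$.
\item Along these families of segments $\BG$ satisfies linear relations, which carry corners from one segment to another. By concavity, corners cannot cancel.
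\item The relations contain two loops through the middle fin. They define expanding maps $\Theta_\pm$ of its edge, and a corner at $\Theta_+(\xi)$ or at $\Theta_-(\xi)$ forces a corner at $\xi$.
\item The sixth fin has a common tangent plane with a fin of the channel. This creates one stable corner, whose preimages under compositions of $\Theta_\pm$ are dense in an interval.
\end{enumerate}

\subsection{Notation}
All domains are bounded and have $C^\infty$ boundary, and $n(y)$ is the inner unit normal. We have $\min f\le\BG\le\max f$, and $\BG$ is locally Lipschitz in $\Omega$. By $\BU$ we denote the least upper semicontinuous majorant of $\BG$ on $\clos\Omega$.

An affine function $L$ \emph{supports} $\BG$ at $x\in\Omega$ if $L(x)=\BG(x)$ and $L\ge\BG$ near $x$. A \emph{contact point} of $L$ is a point $y\in\partial\Omega$ with $f(y)=L(y)$. We use standard facts on concave functions from~\cite{Ro}.

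\part{On regularity in arbitrary domains}\label{p1}
\section{Visibility and minimality}
\begin{Def}
Let $x\in\Omega$. The set $T(x)$ consists of the points $y\in\partial\Omega$ such that $[x,y]\subset\clos\Omega$ and $\langle x-y,n(y)\rangle=0$. The set $V(x)$ consists of the points $y\in\clos\Omega\setminus T(x)$ such that $[x,y)\subset\Omega$.
\end{Def}
The relation $y\in V(x)$ is open in $\Omega\times\clos\Omega$. If $[x,y]\subset\clos\Omega$ and $y\notin V(x)$, then the first boundary point of $[x,y]$ lies in $T(x)$.

\begin{Le}\label{vis}
Let $L$ support $\BG$ at $x$. If $[x,y]\subset\clos\Omega$, then $\BG(y)\le L(y)$. If $y\in V(x)$, then $\BU(y)\le L(y)$, and in the case of equality $L$ supports $\BG$ at all points of $[x,y)$.
\end{Le}
\begin{proof}
The concave function $(\BG-L)|_{[x,y]}$ has a local maximum at $x$. This gives the first inequality, and the second follows since $V(x)$ is open. If $y_j\to y$ and $\BG(y_j)\to L(y)$, then concavity on $[x,y_j]$ gives $\BG\ge L$ on $[x,y)$ in the limit.
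\end{proof}

\begin{Le}\label{lower}
Let $W$ be open in $\clos\Omega$, let $L$ and $\ell$ be affine, and let $\BG\le L$ on $W$. Suppose that the set
$A=\{x\in W\mid \BU(x)=L(x),\ \ell(x)\ge0\}$
is compact and has no contact points of $L$. Then $\ell=0$ on $A$.
\end{Le}
\begin{proof}
Choose a relatively open set $W'\supset A$ with $\clos W'\subset W$ and $f<L$ on $\clos W'\cap\partial\Omega$. At each point of the relative boundary of $W'$, either $\BU<L$ or $\ell<0$. Hence, for small $\varepsilon>0$, the function $L-\varepsilon\ell$ exceeds $\BU$ on this boundary and exceeds $f$ on $W'\cap\partial\Omega$. Replace $\BG$ by $\min(\BG,L-\varepsilon\ell)$ on $W'$. The result is a locally concave majorant of $f$. By minimality, $\BU\le L-\varepsilon\ell$ on $W'$.
\end{proof}

\begin{Le}\label{star}
Let $L$ support $\BG$ at $x$, and let $Z=\clos\{y\in V(x)\cap\Omega\mid\BG(y)=L(y)\}$. Then $x$ lies in the relative interior of a simplex with vertices in $Z$, each of which is either a point of $T(x)$ or a contact point in $V(x)$.
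\end{Le}
\begin{proof}
By Lemma~\ref{vis}, $Z$ is star-shaped about $x$, and $Z\cap V(x)=\{\BU=L\}\cap V(x)$. Let $N$ be the compact set of points of $Z$ that are contact points or lie in $T(x)$. Suppose that $x\notin\conv N$, and choose an affine $\ell$ with $\ell(x)>0$ and $\ell|_N<0$. If $y\in Z$ and $\ell(y)\ge0$, then $[x,y]$ misses $T(x)$, so $y\in V(x)$. Lemma~\ref{lower} with $W=V(x)$ gives a contradiction.

Thus $x\in\conv N$. This remains true if each $y\in N\setminus V(x)$ is replaced by the first boundary point of $[x,y]$. Now apply Carath\'eodory's theorem.
\end{proof}

\section{Partial regularity}
Let $\Sigma$ be the set of $x\in\Omega$ that are convex combinations of at most $d$ points of $T(x)$. It is closed in $\Omega$.

\begin{Th}\label{reg}
If $f\in C^{1,1}(\partial\Omega)$, then $\BG\in C^{1,1}_{\mathrm{loc}}(\Omega\setminus\Sigma)$. If $d=2$, then $\Sigma$ has measure zero, and for each $x\in\Sigma$ there is a polynomial $f$ for which $\BG$ is not differentiable at $x$.
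\end{Th}
\begin{proof}
Fix a closed ball $Q\subset\Omega\setminus\Sigma$. Consider representations $x=\sum_{j\le d}\alpha_jy_j$ of points $x\in Q$ as convex combinations with $y_j\in\partial\Omega$ and $[x,y_j]\subset\clos\Omega$. By compactness, they all satisfy
\begin{equation}\label{transv}
\max_j\alpha_j|\langle x-y_j,n(y_j)\rangle|\ge c>0.
\end{equation}
Let $L$ support $\BG$ at $x\in Q$, and take the simplex of Lemma~\ref{star}. Then $\BG=L$ on its image under a homothety with center $x$ and a small ratio depending only on $Q$ and $\Omega$. If the simplex has dimension $d$, then $\BG=L$ near $x$.

Otherwise, the vertex $y$ selected by~\eqref{transv} is a contact point in $V(x)$. Moreover, $\BG(x')=L(x')$ at $x'=x-c'(y-x)$, with a uniform $c'>0$. For small $z$, the ray from $x'$ through $x+z$ first meets $\partial\Omega$ at a point $y_z$, and $|y_z-y|\le C|z|$ by~\eqref{transv}. The function $L-f$ has a local minimum $0$ at $y$, so $(L-f)(y_z)\le C|z|^2$. Concavity on $[x',y_z]$ gives
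\[
\BG(x+z)\ge L(x+z)-C|z|^2
\]
for all sufficiently small $z$, with $C$ independent of $x$. Thus $\BG+C|\cdot|^2$ is locally supported from below by an affine function at every point of $Q$, and so it is convex in $Q$. Since $\BG$ is concave there, it is $C^{1,1}$.

Let $d=2$. A point of $\Sigma$ lies on a segment $[y_1,y_2]\subset\clos\Omega$ tangent to $\partial\Omega$ at both ends. It is a critical value of the map $(y_1,y_2,\alpha)\mapsto\alpha y_1+(1-\alpha)y_2$ on $(\partial\Omega)^2\times\R$, so $\Sigma$ is null by Sard's theorem. Let $\{\ell=0\}$ be the line of such a segment, and put $f(y)=-C|y-y_1|^2|y-y_2|^2$. For large $C$ we have $f\le-|\ell|$ on $\partial\Omega$. Then $\BG\le-|\ell|$, with equality on $[y_1,y_2]$.
\end{proof}

\begin{Th}\label{attained}
Let $f\in C^1(\partial\Omega)$ and $\BU=f$ on $\partial\Omega$. Then $\BG$ is $C^1$ outside a relatively closed null subset of $\Omega$.
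\end{Th}
\begin{proof}
Let $L_1\ne L_2$ support $\BG$ at $x$. Apply Lemma~\ref{star} to $(L_1+L_2)/2$, and let $y$ be a vertex. It is a limit of interior points $y_j$ at which both $L_i$ support $\BG$. Hence $L_i(y)\le f(y)$.

Fix $\varepsilon>0$. If $y'\in\partial\Omega\setminus\{y\}$ is close to $y$, then $z=y'+\varepsilon|y'-y|n(y)$ lies in $V(y_j)$ for large $j$. By concavity on a segment of fixed length issuing from $y'$ in the direction $n(y)$,
\[
L_i(z)\ge\BG(z)\ge f(y')-C\varepsilon|y'-y|.
\]
Thus $f(y')\le L_i(y')+o(|y'-y|)$, so $f$ and $L_i|_{\partial\Omega}$ agree to first order at $y$. Consequently, $\{L_1=L_2\}$ is the tangent hyperplane at every vertex. The points of $\Omega$ that are convex combinations of $d$ boundary points with a common tangent hyperplane form a relatively closed set. It is null by Sard's theorem, as above.
\end{proof}

\part{On dense singularities}\label{p2}
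\section{The main theorem}
\begin{Th}\label{main}
There exist a smooth domain $\Omega_0\subset\R^3$ diffeomorphic to a ball, a function $f_0\in C(\R^3)$, an open ball $U\Subset\Omega_0$, and $\delta>0$ with the following property. Let $\Psi$ be a smooth diffeomorphism of $\R^3$ with $\|\Psi-\mathrm{id}\|_{C^2}<\delta$, let $\Omega=\Psi(\Omega_0)$, and let $f\in C(\partial\Omega)$ satisfy $|f-f_0|<\delta$. Then there are countably many smooth ruled surfaces in $\Omega$ whose union is dense in $U$ and at no point of which $\BG$ is differentiable.
\end{Th}

\begin{Cor}\label{alld}
For every $d\ge3$ there are polynomials $P$ and $f$ on $\R^d$ such that $\Omega=\{P<0\}$ is a bounded domain, $\nabla P\ne0$ on $\partial\Omega$, and the points of nondifferentiability of $\BG$ are dense in a nonempty open subset of $\Omega$.
\end{Cor}

We write points of $\R^3$ as $(\tau,p)$ with $p=(\xi,\eta)$. A \emph{slice} is a section by a plane $\tau=\mathrm{const}$, and $A_\tau$ denotes a slice of a set $A$.

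\section{Coincidence sets in tubes}
\begin{Def}
A domain $\Omega\subset\R^3$ is a \emph{tube} if $\tau|_{\partial\Omega}$ has just two critical points, both nondegenerate, and the slices between them are bounded by curves of positive curvature.
\end{Def}
A tube is diffeomorphic to a ball and remains a tube after a $C^2$-small perturbation.

Let $L$ support $\BG$ at a point $x$ of a tube. Denote by $K=K(x,L)$ the component of $x$ in the set of points of $\Omega$ at which $L$ supports $\BG$. By Lemma~\ref{vis}, $K$ is closed in $\Omega$. If $\BG$ is affine on an open segment in $\Omega$ containing $x$, then this segment lies in $K$.

Put $\bar K=\clos K$ and $[\tau_-,\tau_+]=\tau(\bar K)$. Let $\beta$ be the least value of $\tau$ at the contact points in $\bar K$, and let $\beta=\tau_+$ if there are none.

\begin{Le}\label{tube}
Suppose that $\bar K_{\tau_-}$ has no contact points. Then $\tau_-<\beta$, and the following holds.
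\begin{enumerate}
\item The set $\bar K_{\tau_-}$ is a single point $y\in\partial\Omega$, and $\bar K\cap\{\tau\le\beta\}\subset\conv(\{y\}\cup\bar K_\beta)$.
\item The set $\bar K$ contains a segment from $y$ to $\bar K_\beta$ that is tangent to $\partial\Omega$ at $y$.
\item If $\bar K$ has no contact points, then $K$ is an open segment tangent to $\partial\Omega$ at both ends.
\end{enumerate}
\end{Le}
We call $y$ the \emph{tip} of $K$.
\begin{proof}
Put $W=\bigcup_{z\in K}V(z)$. By Lemma~\ref{vis}, $\BG\le L$ on $W$ and $\{\BU=L\}\cap W=\bar K\cap W$. If a slice of $\clos\Omega$ meets $K$, then it lies in $W$, and the corresponding set $\bar K_\tau=\clos K_\tau$ is convex.

Suppose that $\bar K_{\tau_-}\subset W$. For $\gamma$ slightly larger than $\tau_-$, the set $\bar K\cap\{\tau\le\gamma\}$ is a compact subset of $W$ without contact points. This contradicts Lemma~\ref{lower} with $\ell=\gamma-\tau$. Hence there is $y\in\bar K_{\tau_-}\setminus W$. In particular, $K_{\tau_-}=\varnothing$, $\bar K_{\tau_-}\subset\partial\Omega$, and $\tau_-<\beta$.

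Take $y_j\in K$ tending to $y$, and put $\alpha_j=\tau(y_j)$. The convex sets $\bar K_{\alpha_j}$ shrink to $y$, since a slice of $\partial\Omega$ contains no segments. For $\alpha_j<\gamma\le\beta$ we have
\[
\bar K\cap\{\alpha_j\le\tau\le\gamma\}\subset\conv(\bar K_{\alpha_j}\cup\bar K_\gamma).
\]
Indeed, otherwise a separating affine function contradicts Lemma~\ref{lower} in the slab $\alpha_j<\tau<\gamma$. Passing to the limit, we get $\bar K\cap\{\tau\le\gamma\}\subset\conv(\{y\}\cup\bar K_\gamma)$ for all $\gamma\in(\tau_-,\beta]$. This proves the first assertion.

It also shows that the nonempty compact sets of rays from $y$ that meet $\bar K_\gamma$ increase with $\gamma$. A ray common to all of them gives the required segment. If it were transversal, then $y$ would belong to $W$. The third assertion follows by applying the first two at both ends.
\end{proof}

\section{Construction of the example}
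We first choose a small $h>0$ and then a sufficiently small $\delta=\delta(h)$. The constants in $O(\cdot)$ are absolute. The symbol $o(1)$ refers to $h\to0$ and is uniform in $\Psi$, $f$, and all other parameters. We prove such statements by passing to subsequences.

\subsection{The domain}
Put $\kappa_k=k$ for $|k|\le1$ and $\kappa_{\pm2}=\pm(2+h^2)$. Define
\[
a_k(p)=(-1)^k(\eta-\kappa_k\xi)\quad(|k|\le2),\qquad a_{-3}(p)=a_{-1}(p)=-\xi-\eta,
\]
and
\begin{align*}
\varrho_k&=a_k(p)-h-h^4|p-(k+2)(3,-3)|^2+h^{-8}(\tau-k)^2,\qquad -3\le k\le2,\\
\varrho_{-4}&=\tau+4-h^4|p|^2,\qquad
\varrho_3=3-\tau-h(\eta-3\xi)-h^4|p|^2,\qquad
\varrho_*=200^2-|p|^2.
\end{align*}
Take a smooth convex nonincreasing function $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[1/2,\infty)$. Let
\[
\Omega_0=\{F<1\},\qquad F=\chi(\varrho_*)+\sum_{k=-4}^3\chi(\varrho_k).
\]
The function $F$ is convex in $p$, and its Hessian in $p$ is positive definite on $\{F=1\}$. It is convex in all variables for $\tau<-3.25$ and for $\tau>2.25$, and all slices with $-4<\tau<3$ are nonempty. Hence $\Omega_0$ is a smooth tube, and so is $\Omega$. From now on, $\varrho_k$ stands for $\varrho_k\circ\Psi^{-1}$.

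In the region $|p|\le150$, the boundary consists of the two \emph{walls} $\{\varrho_{-4}=0\}$ and $\{\varrho_3=0\}$ and the six \emph{fins} $\{\varrho_k=0\}$, $-3\le k\le2$. Fin $k$ has thickness $O(h^4)$ and tends to the half-plane $\{\tau=k,\ a_k\le0\}$. For $|k|\le2$ the edge of this half-plane is the line $\{(k,s,ks)\}$. We put
\[
E_k=\{(k,s,ks)\mid-1\le s\le2\},\qquad-2\le k\le3.
\]

\subsection{The boundary data}
We choose eight points $P_j\in\partial\Omega_0$ within $O(h^4)$ of the following positions and assign values $c_j$ to them. Here $\varphi(s)=\min(s-1,0)+\min(s-2,0)$.
\begin{center}
\begin{tabular}{lll}
Points&Positions&Values\\\hline
$P_1,P_2,P_3$&vertices of a regular triangle inscribed in $\{\tau=-4,\ |p|=80\}$&$0$\\
$P_4$&$(0,3,-1)$, on the side $\tau<0$ of fin $0$&$0$\\
$P_5$&$(-3,-5,7)$, on the side $\tau>-3$ of fin $-3$&$-h$\\
$P_6,P_7,P_8$&$(3,s,3s)$ with $s=-1,1,2$&$5\varphi(s)-h$
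\end{tabular}
\end{center}
Let $M=10^5$ and $f_0(x)=\max\{-M,\ \max_j(c_j-h^{-6}|x-P_j|)\}$. Put $U_j=\partial\Omega\cap\{|x-P_j|\le h^5\}$.

There is an affine function $L_*$ with $\max_{U_j}(f-L_*)=0$ for $j\le4$. Indeed, if $L_b$ is the affine function with $L_b(P_j)=b_j$, $j\le4$, then $b\mapsto(\max_{U_j}(f-L_b+b_j))_{j\le4}$ is a contraction of $\R^4$. Its fixed point is $O(\delta h^{-6})$. We subtract $L_*$ from $f$ and $\BG$, which does not affect differentiability. Thus
\begin{equation}\label{data}
\max_{U_j}f=0\quad(j\le4),\qquad\max_{U_j}f=c_j+O(h^4)\quad(j\ge5),\qquad f\le1-M\ \text{ outside }\textstyle\bigcup_jU_j,
\end{equation}
and $-M-1\le\BG\le0$.

\subsection{Lines tangent to the fins}
A line $\lambda$ is the graph of an affine map $p(\tau)=(\xi(\tau),\eta(\tau))$. A prime denotes the slope, and a dot denotes a variation of the line at fixed $\tau$. We consider only lines with $|p(0)|+|p'|\le10^4$. This includes every line that has a piece of $\tau$-length $1/4$ in $\clos\Omega\cap\{|p|\le100\}$.

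For $-3\le k\le2$, the function $\varrho_k$ is strictly convex along $\lambda$ for $|\tau|\le10$. Let $g_k(\lambda)$ be its minimum there and $\tau_k(\lambda)$ the minimum point, and let $n_k(\lambda)=\nabla_p\varrho_k$ at this point. The line passes fin $k$ without leaving $\clos\Omega$ when $g_k\ge0$, and it is tangent to this fin when $g_k=0$. With errors measured in the $C^1$ norm in $\lambda$,
\begin{equation}\label{clear}
g_k=a_k(p(k))-h+O(h^4),\qquad\tau_k=k+O(h^4),\qquad n_k=\nabla a_k+O(h^4).
\end{equation}
Moreover, $\dot g_k=\langle n_k,\dot p(\tau_k)\rangle$. Let $w_k$ be the vector orthogonal to $n_k$ whose first coordinate is $1$.

Put $\omega=\eta-\tau\xi$. Along a line, $\omega$ is a quadratic polynomial in $\tau$ with leading coefficient $-\xi'$, and
\begin{equation}\label{omega}
g_k=(-1)^k\omega(k)-h+O(h^2),\qquad|k|\le2.
\end{equation}
Third differences of $\omega$ vanish. Therefore,
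\begin{gather}
g_k+3g_{k+1}+3g_{k+2}+g_{k+3}=-8h+O(h^2),\qquad k=-2,-1,\label{four}\\
\omega(3)\ge7h-O(h^2)\quad\text{if}\quad g_0,g_1,g_2\ge0.\label{wall}
\end{gather}

Let $\cS_k=\{g_k=g_{k+1}=0\}$ for $k=-2,-1,0$. This is a smooth surface with coordinates $\xi(k),\xi(k+1)$. Let $\cJ_k=\{g_{k-1}=g_k=g_{k+1}=0\}$ for $|k|\le1$. This is a smooth curve with coordinate $\xi(k)$. By~\eqref{clear}, up to $O(h^4)$ in $C^1$,
\begin{equation}\label{triple}
\xi'=2h\ \text{ on }\cJ_0,\qquad\xi'=\frac{-4h\mp h^2\xi(\pm1)}{2+h^2}\ \text{ on }\cJ_{\pm1}.
\end{equation}
The \emph{chord} of a line in $\cS_k$ or $\cJ_k$ is its open segment between the extreme points of tangency in the definition.

\section{Bounds for the minimal function}
\begin{Le}\label{seedline}
There is a line $\lambda^\circ$ with $p^\circ(\tau)=(\tau+2)(3,-3)+O(h)$ and $\xi^\circ(-2)=2h+O(h^2)$ that is tangent to fins $-3,-2,-1$, and such that the tangent planes to fins $-3$ and $-1$ at the points of tangency coincide. On this line, $\BG=0$ for $-7/2\le\tau\le-1/2$.
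\end{Le}
\begin{proof}
We need $g_{-3}=g_{-2}=g_{-1}=\det(n_{-3},n_{-1})=0$. Direct computation gives
\[
\det(n_{-3},n_{-1})=-4h^4\bigl(\xi'-\eta'-6+O(h^4)\bigr)
\]
in $C^1$. After division of the last equation by $h^4$, the system is an $O(h^2)$ perturbation of the nondegenerate linear system
\[
(\xi+\eta)(-3)=(\xi+\eta)(-1)=-h,\qquad(2\xi+\eta)(-2)=h,\qquad\xi'-\eta'=6.
\]
This gives $\lambda^\circ$.

Choose zeros of $f$ in $U_1,\dots,U_4$. The first three span a triangle $\Delta\subset\clos\Omega$, because the left wall is convex. Hence $\BG=0$ on $\Delta$. The line from the fourth zero through the point of $\lambda^\circ$ with $\tau=-1/2$ is close to $p=(3-3\tau,7\tau-1)$. For it, $g_{-1},g_{-2},g_{-3}$ are close to $2,3,10$, and it meets $\Delta$ near $p=(15,-29)$. So $\BG=0$ at the chosen point of $\lambda^\circ$. The line $\lambda^\circ$ joins this point to $\Delta$ within $\clos\Omega$.
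\end{proof}

For $k=-2,-1$ put $n_k^\circ=n_k(\lambda^\circ)$ and $\ell_k(\tau,p)=\langle n_k^\circ,p-p^\circ(\tau)\rangle$. Thus $\{\ell_k=0\}$ is the tangent plane to fin $k$ that contains $\lambda^\circ$. We write $\tau_k^\circ=\tau_k(\lambda^\circ)$. Put also
\begin{gather*}
m_s=\eta+2\xi-s(\tau+2),\qquad\Phi=\min(m_1,0)+\min(m_2,0),\\
L^\nu=\min(\nu,1)\,m_2+\max(\nu-1,0)\,m_1,\qquad0\le\nu\le2.
\end{gather*}
Then $\Phi\le L^\nu$, $\nabla_pL^\nu=\nu(2,1)$, and $\Phi(k,s,ks)=(k+2)\varphi(s)$.

\begin{Le}
The following bounds hold in $\clos\Omega$:
\begin{align}
\BG&\le-10|p|&&\text{for }|p|\ge100,\label{u1}\\
\BG&\le\Phi&&\text{for }\tau\ge-2,\label{u2}\\
\BG&\le\tfrac h3\min(\ell_{-1},0)&&\text{for }\tau^\circ_{-3}\le\tau\le\tau^\circ_{-1}.\label{u3}
\end{align}
\end{Le}
\begin{proof}
The first bound comes from the concave majorant $-100\max(|p|-90,0)$. Extend the right-hand sides of the other two by zero. They majorize $f$ by~\eqref{data}, since $m_1(P_4)\to3$, $m_2(P_4)\to1$, and $\ell_{-1}(P_5)\to-2$. It remains to check local concavity.

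The function $\Phi$ vanishes near the slice $\tau=-2$ of $\clos\Omega$, because $\eta+2\xi\ge h-O(h^2)$ on this slice. On the slices $\tau^\circ_{-3}$ and $\tau^\circ_{-1}$, strict convexity gives $\ell_{-1}>0$ except at the points of tangency. A segment in $\clos\Omega$ that crosses such a slice at the point of tangency is tangent to $\partial\Omega$ there, so $\ell_{-1}=0$ on it.
\end{proof}

If $L=L^\nu+o(1)$ supports $\BG$ at $x$, then \eqref{u1} and~\eqref{data} show that
\begin{equation}\label{confine}
K(x,L)\subset\{|p|<100\},\quad\text{and all contact points of $L$ lie in }\textstyle\bigcup_jU_j.
\end{equation}
Let $C_k=\{k<\tau<k+1,\ |p|<150\}$, $-4\le k\le2$. We call these sets \emph{chambers}.

\begin{Le}\label{edges}
Let $-2\le k\le1$, and let $h\to0$ along a sequence. Suppose that affine functions $L_h$ tend to $L$ and eventually majorize $\BG$ on each compact subset of $C_k$. Then $L\ge\Phi$ on $E_k\cup E_{k+1}$.
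\end{Le}
\begin{proof}
Let $O$ be the union of the chambers and the open half-discs that the limiting fins leave between them. Along a subsequence, $\BG$ tends locally uniformly in $O$ to a bounded locally concave function $G$. Extend $G|_{C_j}$ to $\clos C_j$ by taking upper limits. These extensions are concave and continuous along segments. Hence adjacent extensions agree on the closed half-disc between them, and in particular on $E_j$.

Consider a segment that crosses the planes of the fins in these closed half-discs and touches just one edge between its ends. A small translation moves its interior into $O$. Passing to the limit, we see that $G$ is concave along the segment.

Points of $U_j$ and of $\Delta$ are eventually joined within $\clos\Omega$ to any given point of the adjacent chamber. So the extension of $G$ vanishes at the limit of $P_5$ and on the limit of $\Delta$, and it is at least $\Phi$ at the limits of $P_6,P_7,P_8$. By concavity, $G\ge\Phi$ on $E_3$. Also, $G=0$ on the limit of the segment in Lemma~\ref{seedline}. Therefore, $G$ vanishes at the ends of the segments
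\[
[(-3,-5,7),\,(-1,3,-3)]\qquad\text{and}\qquad[(-4,4,-14),\,(-\tfrac32,\tfrac32,-\tfrac32)].
\]
They pass through the ends $(-2,-1,2)$ and $(-2,2,-4)$ of $E_{-2}$, so $G=0$ on $E_{-2}$.

For $s\in[-1,2]$, the points $(j,s,js)$, $-2\le j\le3$, are collinear. Taking three consecutive points at a time, we see that $G(j,s,js)$ is a concave sequence. It is $0$ at $j=-2$ and at least $5\varphi(s)$ at $j=3$. Thus $G\ge\Phi$ on every $E_j$. Finally, $L\ge G$ on $\clos C_k$.
\end{proof}

\section{On extremal chords}
\begin{Le}\label{chord}
Let $L$ support $\BG$ at a point $x$ of one of the following types:
\begin{enumerate}
\item[\textup{(a)}] $x=(\pm1/2,p)$ with $|p|\le200h$;
\item[\textup{(b)}] $x=(-3/2,p)$ with $|p-(s/2,-s/2)|\le200h$ for some $s\in[0,3/2]$;
\item[\textup{(c)}] $x=(k,0,2(-1)^kh)$ with $|k|\le1$.
\end{enumerate}
Then $K(x,L)$ is an open segment tangent at its ends to fins $i$ and $j$, where $-2\le i<j\le i+2$. In case~\textup{(c)}, $i=k-1$ and $j=k+1$.
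\end{Le}
\begin{proof}
{\bf 1) The supporting function.} Each compact subset of the chamber containing $x$ eventually lies in $V(x)$. In case~(c) this holds for both adjacent chambers, since all lines through $x$ have $g_k=h+O(h^2)$. As $\BG$ is uniformly bounded, Lemma~\ref{vis} shows that the coefficients of $L$ are bounded. Pass to a limit $(x_0,L_0)$ of $(x,L)$.

The point $x_0$ is the midpoint of a segment joining interior points of two of the sets $E_j$, and $\Phi$ is affine on this segment. In cases (a) and~(c) the segment lies on the axis $p=0$. In case~(b) its ends are $(-2,0,0)$ and $(-1,s,-s)$. We have $L_0(x_0)\le\Phi(x_0)$ by~\eqref{u2}, and $L_0\ge\Phi$ on both sets $E_j$ by Lemma~\ref{edges}. So $L_0$ touches $\Phi|_{E_j}$ from above at both ends of the segment. An affine function is determined by its values on two skew lines. Hence $L_0=L^2$ in cases (a) and~(c), and $L_0=L^\nu$ with $\nu\in[1,2]$ in case~(b).

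In particular, \eqref{confine} applies. At the point of $\lambda^\circ$ with $\tau=-5/2$, we have $L\le-1/2+o(1)<\BG$. Thus $K$ does not meet that slice. Also, $L(P_4)\ge1-o(1)$. Hence $\bar K$ can have contact points only in $U_6\cup U_7\cup U_8$.

{\bf 2) The tip.} By Lemma~\ref{tube}, $K$ has a tip $y$ on a fin $i\ge-2$. We claim that $i<k$ in case~(c). Suppose that $i=k$.

If $\beta\ge k+1/2$, then the first assertion of that lemma gives $|x-y|=O(h^4)$. This is impossible, since $\varrho_k\ge h/2$ in the $h^2$-neighborhood of $x$. If $\beta<k+1/2$, then $K$ is a segment tangent to fin $k$ at both ends. A quadratic polynomial with two double roots is zero, and $\varrho_k$ tends to a quadratic polynomial in $C^1$ as $\delta\to0$. So $\varrho_k<h/2$ on $K$ for small $\delta$, again a contradiction.

Thus $i\le0$ in all cases.

{\bf 3) The other end.} Suppose that $\bar K$ has a contact point. Then the tangent segment of Lemma~\ref{tube} reaches the slice $\beta=3+O(h^4)$, and its line has $g_0,g_1,g_2\ge0$. The inequality $\varrho_3\ge0$ at its end gives $\omega(3)\le O(h^3)$, contrary to~\eqref{wall}.

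So there are no contact points, and $K$ is tangent to $\partial\Omega$ at both ends. Its slope is bounded, so it is not tangent to a wall. The inequality $j\le i+2$ follows from~\eqref{four}.
\end{proof}

For $k=-1,0$, let $\cR_k$ be the closed part of $\cS_k\cap\{|\xi(k)|\le20h\}$ between $\cJ_k$ and $\cJ_{k+1}$. Let $\cR_{-2}$ be the closed part of $\cS_{-2}\cap\{|\xi(-2)|\le20h\}$ between $\cJ_{-1}$ and the curve $\xi'=3/2$.

\begin{St}\label{rigid}
Let $\lambda\in\cR_k$, or let $\lambda\in\cJ_k$ and $|\xi(k)|\le30h$. Then there is an affine function $\Lambda=\Lambda_\lambda$ such that $\BG(\tau,p(\tau))=\Lambda(\tau)$ at all points of the chord that lie in $\Omega$.
\end{St}
\begin{proof}
Let $|k|\le1$ and $k'=k\pm1$, and let $x$ be a point of type (a) or~(b) in the slice $\tau=(k+k')/2$. By~\eqref{clear}, exactly one line $\lambda_1(x)$ through $x$ satisfies $g_k=g_{k'}=0$, and exactly one line $\lambda_2(x)$ satisfies $g_{k-1}=g_{k+1}=0$. Both are $C^1$-close to affine functions of $x$. Quadratic interpolation in~\eqref{omega} gives, in $C^1$,
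\begin{equation}\label{side}
\xi'(\lambda_1(x))=4\omega(x)+O(h^2),\qquad g_k(\lambda_2(x))=\tfrac43\bigl((-1)^k\omega(x)-\tfrac h2\bigr)+O(h^2).
\end{equation}
The second function vanishes exactly when $\lambda_1(x)\in\cJ_k$.

Consider an interior line of one of the regions $\cR_j$ and its point $x$ in the middle slice. By \eqref{side} and~\eqref{triple}, $x$ is on the negative side of each such zero curve. So no chord through $x$ that skips a fin lies in $\Omega$. By Lemma~\ref{chord}, $K(x,L)$ is the chord of the given line. Boundary lines of $\cR_j$ follow by continuity.

Now consider $\cJ_k$, and choose $k'=k\pm1$ with $|k'|\le1$. In the slice $(k+k')/2$, the set
\[
Q=\{x\mid|\xi|<50h,\ |\omega|<50h,\ g_k(\lambda_2(x))>0\}
\]
is connected. By~\eqref{side} with $k$ and $k'$ interchanged, a chord through $x\in Q$ cannot skip fin $k'$. Let $Q_i$ be the set of $x\in Q$ such that $\BG$ is affine on the chord of $\lambda_i(x)$. Both sets are closed in $Q$. By Lemma~\ref{chord}, they are disjoint and cover $Q$.

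The chord given by case~(c) of that lemma crosses our slice at a point with $|\xi|<2h$ and $(-1)^k\omega=5h/4+O(h^2)$. Thus $Q_2\ne\varnothing$, and so $Q_2=Q$. It remains to let $x$ tend to the curve $g_k(\lambda_2(x))=0$.
\end{proof}

\section{Propagation of corners}
The function $\Lambda_\lambda$ is determined by the values of $\BG$ at two interior points. Hence it is Lipschitz in $\lambda$ and has one-sided derivatives along any smooth curve of lines from Proposition~\ref{rigid}. At a given line of such a curve, let $J(\tau)$ be the left derivative of $\Lambda(\tau)$ minus the right derivative. The function $J$ is affine, and it is nonnegative on the chord by the concavity of $\BG$. Consequently,
\begin{equation}\label{jump}
\text{if $J>0$ at an end of the chord, then $J>0$ on the whole open chord.}
\end{equation}
We call $u_k(\lambda)=\Lambda_\lambda(\tau_k(\lambda))$ the \emph{trace} on fin $k$. The jump of its derivative is $J(\tau_k)$. If this number is positive, we say that $u_k$ has a \emph{corner} along the curve.

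The variations $\dot p=(\tau-\tau_k)w_{k+1}$ and $\dot p=(\tau_{k+1}-\tau)w_k$ are tangent to $\cS_k$. Choose first integrals $t$ and $s$ of these two direction fields, respectively. By~\eqref{clear}, we can do this so that
\begin{equation}\label{coord}
t=\xi(k)+O(h^4),\qquad s=\xi(k+1)+O(h^4)\qquad\text{in }C^1.
\end{equation}
In the smooth coordinates $(t,s)$ we have $(\partial_sp)(\tau_k)=0$ and $(\partial_tp)(\tau_{k+1})=0$.

\begin{Le}\label{transport}
Let two smooth curves in $\cR_k$ cross the same curve $t=t_0$ transversally. Then $u_k$ has a corner at the point of crossing along one of them if and only if it has one along the other. The same holds for $u_{k+1}$ and the curves $s=s_0$.
\end{Le}
\begin{proof}
Let $\lambda$ be an interior point of $\cR_k$ at which $\Lambda$ is differentiable. One affine function $L$ supports $\BG$ along the entire chord. Therefore, $\dot\Lambda(\tau)=\langle\nabla_pL,\dot p(\tau)\rangle$ on the chord, and hence for all $\tau$. It follows that almost everywhere
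\begin{equation}\label{ode}
\partial_su_k=\frac{u_{k+1}-u_k}{\tau_{k+1}-\tau_k}\,\partial_s\tau_k,\qquad
\partial_tu_{k+1}=\frac{u_{k+1}-u_k}{\tau_{k+1}-\tau_k}\,\partial_t\tau_{k+1}.
\end{equation}
The traces are Lipschitz and the right-hand sides are continuous, so these equations hold everywhere. Write the two curves as $s=s_1(t)$ and $s=s_2(t)$. Solving the first equation, we get
\[
u_k(t,s_2(t))=b(t)\,u_k(t,s_1(t))+\int_{s_1(t)}^{s_2(t)}c(t,s)\,u_{k+1}(t,s)\,ds
\]
with smooth functions $b>0$ and $c$. By the second equation, the integral is a $C^1$ function of $t$. This proves the first assertion, and the second is symmetric.
\end{proof}

\begin{Def}
A line of $\cJ_k$ is \emph{singular} if $u_k$ has a corner at this line along $\cJ_k$.
\end{Def}
Let $k'=k\pm1$ and $|k|,|k'|\le1$. The curves $\cJ_k$ and $\cJ_{k'}$ bound one of the strips $\cR_{-1},\cR_0$. Define $\Theta_{k,k'}\colon\cJ_k\to\cJ_{k'}$ by crossing this strip while keeping fixed the coordinate in~\eqref{coord} that is close to $\xi(k')$.

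\begin{Cor}\label{pull}
If $\Theta_{k,k'}(\lambda)$ is singular, then so is $\lambda$.
\end{Cor}
\begin{proof}
By Lemma~\ref{transport}, $u_{k'}$ has a corner at $\lambda$ along $\cJ_k$. By~\eqref{jump}, so does $u_k$.
\end{proof}

\section{Existence of a corner}
\begin{St}\label{seed}
The curve $\cJ_{-1}$ contains a singular line with $\xi(-1)=O(h^2)$.
\end{St}
We use the coordinates $(t,s)$ on $\cS_{-2}$ and put $t^\circ=t(\lambda^\circ)$. The plan is to show that an open set of gradients is attained on the single surface swept by the lines with $t=t^\circ$.

\begin{proof}
Consider the open parallelogram
\[
D=\{q=\theta n^\circ_{-1}+\nu n^\circ_{-2}\mid h/9<\theta<2h/9,\ 0<\nu<3/2\}.
\]
For $q\in D$, let $x$ maximize $\BU-\langle q,p\rangle$ on the slice $\tau=-3/2$. By~\eqref{u1} and Lemma~\ref{seedline}, $|p(x)|\le100$. So there is an $L$ that supports $\BG$ at $x$ and has $\nabla_pL=q$. Put $K=K(x,L)$.

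{\bf 1) We have $L=L^\nu+o(1)$.} The coefficients of $L$ are bounded. In any limit, $L-L^\nu$ is an affine function of $\tau$ alone. It is nonpositive at $\tau=-3/2$ by~\eqref{u2}. It is nonnegative at $\tau=-2$ and $\tau=-1$ by Lemma~\ref{edges}, since $L^\nu=\Phi$ at some point of each of the sets $E_{-2}$ and $E_{-1}$. Hence it is zero. In particular, \eqref{confine} applies.

{\bf 2) The set $K$ is the chord of a line in $\cS_{-2}$.} The difference $L-\theta\ell_{-1}-\nu\ell_{-2}$ depends only on $\tau$. Suppose that a slice with $\tau^\circ_{-3}\le\tau\le\tau^\circ_{-1}$ meets $K$. At the point of $\lambda^\circ$ in this slice, the difference equals $L\ge\BG=0$. Comparing with~\eqref{u3}, we get
\begin{equation}\label{trap}
\tfrac h9|\ell_{-1}|+\nu\ell_{-2}\le0\qquad\text{on }K\cap\{\tau^\circ_{-3}\le\tau\le\tau^\circ_{-1}\}.
\end{equation}
Since $\ell_{-2}>0$ on the slice $\tau^\circ_{-2}$ of $\Omega$, the set $K$ lies to the right of that slice. Hence $\bar K$ can have contact points only in $U_4,U_6,U_7,U_8$, and $K$ has a tip $y$ on fin $-2$.

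Let $\lambda$ be the line of the tangent segment from Lemma~\ref{tube}. By~\eqref{clear}, $\ell_{-2}(y)=O(h^4)$, and then $\ell_{-1}(y)=O(h^3)$ by~\eqref{trap}. So $y=(-2,0,0)+o(1)$. At the point of $\lambda$ with $\tau=-3/2$ we have $L=\BG\le\Phi$. Since $L^\nu-\Phi\ge\frac12\max(-m_1,0)$, it follows that
\begin{equation}\label{slope}
\eta'+2\xi'\ge1-o(1).
\end{equation}

Suppose that $\tau_+>-1/2$. Then $\beta\ge-O(h^4)$. The inequality $g_{-1}(\lambda)\ge0$ gives $\xi'+\eta'\le o(1)$. Together with~\eqref{slope}, this yields $\eta'\le-1+o(1)$, so $\eta(0)\le-2+o(1)$. There are three cases.
\begin{itemize}
\item If $\beta\ge0$, then $\lambda$ meets the slice $\tau=0$ of $\clos\Omega$, on which $\eta\ge0$.
\item If $\beta<0$ and $\bar K$ has no contact points, then $g_0(\lambda)=0$, so $\eta(0)\ge0$.
\item Otherwise the slice $\beta$ meets $U_4$, and $\varrho_0\ge0$ gives $\eta\ge-1-o(1)$ on this slice.
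\end{itemize}
Each case is a contradiction. Thus $\tau_+\le-1/2$, there are no contact points in $\bar K$, and $K$ is the chord of a line $\lambda(q)\in\cS_{-2}$.

If $\nu\ge5/4$, then $L^\nu-\Phi\ge|m_1|/4$, so \eqref{slope} improves to $\eta'+2\xi'=1+o(1)$. As $\xi'+\eta'=o(1)$, we obtain
\begin{equation}\label{arrive}
\xi'(\lambda(q))=1+o(1)\qquad\text{for }\nu\ge5/4.
\end{equation}

{\bf 3) For fixed $h$, we have $\lambda(q)\to\lambda^\circ$ as $\nu\to0$, uniformly in $\theta$.} By~\eqref{trap}, any limit line lies in the plane $\ell_{-1}=0$. It has $g_{-1}=0$. The plane meets the slice $\tau^\circ_{-1}$ of $\clos\Omega$ at just one point, so the line passes through this point of $\lambda^\circ$. On the resulting pencil of lines, $g_{-2}$ is strictly monotone by~\eqref{clear}. Since $g_{-2}=0$, the limit is $\lambda^\circ$.

{\bf 4) We have $t(\lambda(q))=t^\circ$ for $h/8<\theta<h/5$.} Let $p_q$ be the affine map of $\lambda(q)$. For $|\tau+3/2|\le1/4$, the point $p_q(\tau)$ is the only maximizer of $\BU(\tau,p)-\langle q,p\rangle$, because all maximizers lie in $\bar K_\tau$. The maximum is a convex function of $q$, and its gradient is $-p_q(\tau)$. Hence $q\mapsto\lambda(q)$ is continuous and has locally bounded variation. We may write
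\[
D_qp_q(\tau)=A(q,\tau)\,|D_q\lambda|,
\]
where the matrix $A(q,\tau)$ is affine in $\tau$, symmetric, and negative semidefinite at $\tau=-3/2$.

For a continuous $BV$ map $\lambda$ and a $C^1$ function $g$, the chain rule $D(g\circ\lambda)=\nabla g(\lambda)D\lambda$ holds~\cite[Theorem~3.96]{AFP}. Applying it to $g_k\circ\lambda=0$, we find that $|D_q\lambda|$-almost everywhere
\[
A(q,\tau_k)\,n_k=0,\qquad\text{that is,}\qquad A(q,\tau_k)=-\mu_k\,w_k\otimes w_k,\qquad k=-2,-1.
\]
The matrix $A(q,-3/2)$ is a convex combination of these two matrices with positive weights, and $w_{-2},w_{-1}$ are independent. Thus $\mu_k\ge0$.

On the tangent plane to $\cS_{-2}$, the form $dt$ is a positive multiple of $\dot\xi(\tau_{-2})$. By the chain rule again, the derivative of $t\circ\lambda$ in a constant direction $e$ equals $-\langle w_{-2},e\rangle$ times a nonnegative measure. By~\eqref{clear},
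\[
\langle w_{-2},n^\circ_{-1}\rangle=1+o(1),\qquad\langle w_{-2},n^\circ_{-2}\rangle=O(h^4).
\]
So, in the coordinates $(\theta,\nu)$, the continuous function $t\circ\lambda$ does not increase in either of the directions $(h^3,\pm1)$. For $0<\nu'<\nu$ this gives
\[
t\bigl(\theta+h^3(\nu-\nu'),\nu'\bigr)\le t(\theta,\nu)\le t\bigl(\theta-h^3(\nu-\nu'),\nu'\bigr).
\]
Let $\nu'\to0$ and use step~3.

{\bf 5) The corner.} Take an open disc $D'\subset D$ on which $h/8<\theta<h/5$ and $\nu>5/4$. By step~4 and~\eqref{arrive}, for $q\in D'$ the line $\lambda(q)=(t^\circ,s(q))$ is interior to $\cR_{-2}$.

Suppose that $u_{-2}(\cdot,s)$ has no corner at $t^\circ$ for some $s$. By Lemma~\ref{transport} this holds for all $s$. By~\eqref{ode}, $u_{-1}$ is also differentiable in $t$. Hence, in the coordinates $(t,s)$ on the slice $\tau=-3/2$, the function $\BG$ is differentiable in $t$ at every point $(t^\circ,s)$. It is also differentiable in $s$ there for almost every $s$.

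A level set $\{q\in D'\mid s(q)=s\}$ consists of supergradients of $\BG|_{\tau=-3/2}$ at the point $(t^\circ,s)$. So every level set lies on a line, and almost every one has at most one point. The first property shows that the continuous function $s(q)$ is not constant. Then each of its intermediate level sets separates the disc, which contradicts the second property.

Thus $u_{-2}$ has a corner at $t^\circ$. By Lemma~\ref{transport} and~\eqref{jump}, the line of $\cJ_{-1}$ with $t=t^\circ$ is singular. For this line, $\xi(-2)=2h+O(h^2)$ and $\xi'=-2h+O(h^2)$.
\end{proof}

\section{Completion of the proofs}
\begin{proof}[Proof of Theorem~\ref{main}]
Parametrize $\cJ_0$ by $\xi=\xi(0)$. By Proposition~\ref{seed}, Corollary~\ref{pull}, and~\eqref{triple}, it has a singular point $\xi_*=2h+O(h^2)$. Put $\Theta_\pm=\Theta_{\pm1,0}\circ\Theta_{0,\pm1}$. By \eqref{triple} and~\eqref{coord},
\[
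\Theta_\pm(\xi)=\xi\pm2h+\frac{\pm4h+h^2(\xi\pm2h)}{2+h^2}+O(h^4)\qquad\text{in }C^1.
\]
Hence, on $I=[\xi_*-5h,\xi_*+5h]$,
\[
\Theta_\pm(\xi)=\xi\pm4h+O(h^3),\qquad\frac{d\Theta_\pm}{d\xi}\ge1+\frac{h^2}4.
\]
Take a nondegenerate subinterval of $I$ that does not contain $\xi_*$. Apply $\Theta_+$ if it lies to the left of $\xi_*$, and $\Theta_-$ otherwise. The image lies in $I$ and is at least $1+h^2/4$ times longer. After finitely many such steps the image contains $\xi_*$. By Corollary~\ref{pull}, the original subinterval contains a singular point. Thus singular points are dense in $I$.

Choose a countable dense set of them. Each one determines a curve $t=\mathrm{const}$ in $\cR_0$. By Lemma~\ref{transport} and~\eqref{jump}, $\BG$ is not differentiable at any point of any chord in this curve. Let $U$ be the ball with center $(1/2,0,0)$ and radius $h/100$. By \eqref{clear} and~\eqref{coord}, $(t,s,\tau)$ are smooth coordinates on $U$, and the corresponding lines have $|t|<h$ and $|\xi'|<h$. So these chords sweep smooth ruled surfaces whose union is dense in $U$.
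\end{proof}

To pass to higher dimensions, we need a Lipschitz majorant.

\begin{Le}\label{lip}
Let $Q\subset\Omega$ be compact. If $A$ is large enough, depending only on $\Omega$, $Q$, and a bound for $\osc f$, then the $A$-Lipschitz function
\[
\BG_A(x)=\max_{y\in\clos\Omega}\bigl(\BU(y)-A|x-y|\bigr)
\]
is locally concave on $\clos\Omega$, majorizes $\BG$, and equals $\BG$ on $Q$.
\end{Le}
\begin{proof}
A maximizer satisfies $|x-y|\le\osc f/A$. This gives the equality on $Q$, since $\BG$ is Lipschitz near $Q$.

There is $r>0$ with the following property. For each $x_0\in\clos\Omega$ there is a unit vector $n$ such that $y+\sigma e\in\Omega$ whenever $y\in\clos\Omega$, $|y-x_0|<r$, $0<\sigma\le r$, and $e$ is a unit vector with $\angle(e,n)\le80^\circ$. Concavity gives $\BG(y+\sigma e)\ge\BU(y)-C\sigma$, where $C=\osc f/r$.

Let $|x-x_0|<r/2$, and let $y\ne x$ be a maximizer. Then $\langle e,y-x\rangle\ge-C|y-x|/A$ for all these $e$. For large $A$ this forces $\angle(y-x,n)\le20^\circ$. Therefore, near $x_0$,
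\[
\BG_A(x)=\sup_{z\in\Gamma}\bigl(\BG(x+z)-A|z|\bigr),\qquad\Gamma=\{z\mid0<|z|\le r,\ \angle(z,n)\le20^\circ\}.
\]
The sum of $\Gamma$ and a short segment in $\clos\Omega$ near $x_0$ is a convex subset of $\Omega$. So the supremum is concave on the segment.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{alld}]
Translate the example into the half-space $\eta>1$, where $(\tau,\xi,\eta^2)$ are smooth coordinates. In these coordinates, approximate a defining function of $\Omega_0$ in $C^3$ on a large ball by a polynomial. Add a high even power of the suitably scaled norm to remove any distant zeros. We obtain a domain $\Omega$ admissible in Theorem~\ref{main} and defined by a polynomial in $\tau,\xi,\eta^2$ with nonzero gradient on $\partial\Omega$.

Fix $A$ from Lemma~\ref{lip} for $Q=\clos U$ and all admissible data. Choose an admissible $f$ such that $f-A\eta$ is a polynomial in $\tau,\xi,\eta^2$. This settles the case $d=3$.

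Let $d\ge4$ and $\pi(\tau,\xi,z)=(\tau,\xi,|z|)$, where $z\in\R^{d-2}$. The domain $\Omega'=\pi^{-1}(\Omega)$ and the data $f'=(f-A\eta)\circ\pi$ have the required polynomial form. Let $\BG'$ be their minimal function. Restricting $\BG'$ to the half-spaces $z=\eta e$, $|e|=1$, we get $\BG'\ge(\BG-A\eta)\circ\pi$.

The function $\BG_A-A\eta$ does not increase in $\eta$. So its composition with $\pi$ is concave near each point of $\Omega'$. This composition is continuous, and short segments in $\clos\Omega'$ can be translated into $\Omega'$. Hence it is locally concave on $\clos\Omega'$, and $\BG'\le(\BG_A-A\eta)\circ\pi$. Thus $\BG'=(\BG-A\eta)\circ\pi$ on $\pi^{-1}(U)$, and its points of nondifferentiability are dense there.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAKB} O.~Aichholzer, F.~Aurenhammer, H.~Krasser, P.~Brass, \emph{Pseudotriangulations from surfaces and a novel type of edge flip}, SIAM J. Comput. 32 (2003), 1621--1653.
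\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.
\bibitem{BD} C.~Bonatti, L.~J.~D\'iaz, \emph{Persistent nonhyperbolic transitive diffeomorphisms}, Ann. of Math. 143 (1996), 357--396.
\bibitem{CNS} L.~Caffarelli, L.~Nirenberg, J.~Spruck, \emph{The Dirichlet problem for the degenerate Monge--Amp\`ere equation}, Rev. Mat. Iberoamericana 2 (1986), 19--27.
\bibitem{DF} G.~De~Philippis, A.~Figalli, \emph{Optimal regularity of the convex envelope}, Trans. Amer. Math. Soc. 367 (2015), 4407--4422.
\bibitem{Do} E.~Dobronravov, \emph{Structure of minimal locally concave functions}, arXiv:2608.08783.
\bibitem{Guan} B.~Guan, \emph{The Dirichlet problem for Monge--Amp\`ere equations in non-convex domains and spacelike hypersurfaces of constant Gauss curvature}, Trans. Amer. Math. Soc. 350 (1998), 4955--4971.
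\bibitem{ISVZ} P.~Ivanisvili, D.~Stolyarov, V.~Vasyunin, P.~Zatitskii, \emph{Bellman functions on simple non-convex domains in the plane}, Mem. Eur. Math. Soc. 30, 2026.
\bibitem{Ro} R.~T.~Rockafellar, \emph{Convex analysis}, Princeton University Press, 1970.
\bibitem{SV} L.~Slavin, V.~Vasyunin, \emph{Sharp results in the integral-form John--Nirenberg inequality}, Trans. Amer. Math. Soc. 363 (2011), 4135--4169.
\bibitem{SZ} D.~Stolyarov, P.~Zatitskiy, \emph{Theory of locally concave functions and its applications to sharp estimates of integral functionals}, Adv. Math. 291 (2016), 228--273.
\bibitem{SZ2} D.~Stolyarov, P.~Zatitskiy, \emph{On locally concave functions on simplest non-convex domains}, arXiv:2204.12719.
\bibitem{TU} N.~S.~Trudinger, J.~I.~E.~Urbas, \emph{On second derivative estimates for equations of Monge--Amp\`ere type}, Bull. Austral. Math. Soc. 30 (1984), 321--334.
\end{thebibliography}
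\end{document}
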